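\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Energy distribution of electrons and thermoelectric emf of a
semiconductor film with arbitrary energy relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The symmetric part of the electron distribution in a film between a heater
and a cooler is studied in linear response, for any thickness and any rates
of inelastic collisions. Its non-Maxwellian part at the film surface is
shown to range over a ball in function space, which is fixed by the
solution without energy relaxation. The exact range of the resistance,
thermoelectric power, and thermal conductance is also found. Every point of
these sets is approached by suitable electron-electron and electron-phonon
collisions, so the bounds cannot be improved. In general the emf need not
lie between its values for very slow and very fast relaxation.
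\end{abstract}
\maketitle

Many thermoelectric structures contain layers whose thickness is comparable
with the energy relaxation length. Carriers then pass from one material to
another before their energy distribution has adjusted to the new scattering
law, and the response of the structure depends on inelastic collisions that
are seldom known in detail.

Two limits are well understood. If the energy relaxation is fast, the
distribution is locally Maxwellian and the temperature approximation
applies (see, for example, Refs.~\onlinecite{BBG84,BD96,BL91}). If it is
absent, electrons of each energy form an independent conduction
channel.\cite{SI86,N92} In this second limit Gurevich, Logvinov, and
Titov\cite{GLT93} found the distribution in a submicron film between a
heater and a cooler. They showed that it becomes non-Maxwellian when the
momentum relaxation time has different energy dependences in the film and
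in its skin layers, and they left the emf and the current for later work.

Between the limits, however, the available results refer to particular
collision integrals. The crossover of the distribution has been calculated
and observed in metal wires.\cite{N95,P97} The thermoelectric power of
structures with barriers has been estimated,\cite{MN98} computed
numerically,\cite{KL11} and described by an interpolation formula with one
relaxation length.\cite{VTN19} In bulk conductors electron-electron
collisions can make it vary nonmonotonically.\cite{LFMS20} General
inequalities among the kinetic coefficients of an inelastic device are also
known,\cite{WWLJ22} but they do not tie a given structure to its two
limits.

The purpose of this paper is to find everything that inelastic collisions
can do to such a structure. For a film with its skin layers, and more
generally for any stack of two materials, we determine the set of possible
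non-Maxwellian distortions and the set of possible values of the resistance
$R$, thermoelectric power $S$, and thermal conductance $K$. In particular,
let the subscripts $0$ and $\infty$ denote zero and infinitely fast energy
relaxation. The closure of the set of possible values of $S$ is then
exactly the interval
\begin{equation}
\left|S-\frac{S_0+S_\infty}{2}\right|\le\frac h2,\qquad
h=\left[\frac{(R_0-R_\infty)(K_\infty-K_0)}{T}\right]^{1/2}.
\label{eq:S}
\end{equation}
The inequalities rest on two classical tools, Kohler's variational
principle\cite{K48} and the hypercircle of Prager and Synge.\cite{PS47}
What is new, to our knowledge, is the explicit form of the two sets and the
proof that collisions actually fill them.

Consider a layered sample $0<x<d$, skin layers included. It touches a
heater of temperature $T_1$ at $x=0$ and a cooler of temperature $T_2=T$ at
$x=d$. We work to first order in $\alpha=(T_1-T_2)/T$ and in the difference
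$V$ between the electrochemical potentials of the terminals. As in
Ref.~\onlinecite{GLT93}, momentum relaxation is the fastest process. The
degeneracy is arbitrary, and the word ``Maxwellian'' will also cover a
Fermi function. We set the carrier charge and Boltzmann's constant equal to
unity, and measure the total carrier energy $\varepsilon>\varepsilon_c$
from the chemical potential of the cooler. The symmetric part of the
distribution and the partial current are
\begin{equation}
f_0=F(\varepsilon)-F'(\varepsilon)\,\psi(\varepsilon,x),\qquad
j(\varepsilon,x)=-\sigma(\varepsilon,x)\,\partial_x\psi .
\end{equation}
Here $F$ is the equilibrium distribution and
$\sigma=-(2/3m)(\varepsilon-\varepsilon_c)g\tau F'$, where $m$, $g$, and
$\tau$ are the mass, density of states, and momentum relaxation time. The
electric field does not appear because $\varepsilon$ includes the potential
energy. The lattice has temperature $T[1+\theta(x)]$ and thermal
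conductivity $\kappa(x)$.

The state of the sample is the pair $\Psi=(\psi,\theta)$. It is in local
equilibrium at $x$ if $\psi$ is linear in $\varepsilon$ with slope
$\theta$, that is, if $\Psi(x)$ belongs to the plane $M$ spanned by
$e_1=(1,0)$ and $e_2=(\varepsilon,1)$. The boundary conditions are
\begin{equation}
\Psi(0)=\varphi\equiv Ve_1+\alpha e_2,\qquad \Psi(d)=0 .
\label{eq:bc}
\end{equation}
The dissipation due to diffusion and to inelastic collisions is given by
the quadratic forms
\begin{gather}
D[\Psi]=\int_0^d\!dx\,\langle\partial_x\Psi,\partial_x\Psi\rangle_x,\qquad
\langle\Psi,\tilde\Psi\rangle_x=\int\! d\varepsilon\,\sigma\psi\tilde\psi
+T\kappa\,\theta\tilde\theta,\\
\begin{split}
C[\Psi]=\int_0^d\!dx\Bigl\{&\int\! d\varepsilon_1d\varepsilon_2d\varepsilon_3\,
W\,(\psi_1+\psi_2-\psi_3-\psi_4)^2\\
&+\int\! d\varepsilon_1d\varepsilon_2\,
U\,[\psi_1-\psi_2-(\varepsilon_1-\varepsilon_2)\theta]^2\Bigr\}.
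\end{split}
\label{eq:C}
\end{gather}
Here $\psi_i=\psi(\varepsilon_i,x)$ and
$\varepsilon_4=\varepsilon_1+\varepsilon_2-\varepsilon_3$. Up to numerical
factors, $W\ge0$ and $U\ge0$ are the equilibrium rates of electron-electron
and electron-phonon transitions. They obey detailed balance and are
otherwise arbitrary functions of the energies and of $x$. The corresponding
bilinear forms are written $D(\cdot,\cdot)$ and $C(\cdot,\cdot)$.

The linearized kinetic equation and the heat conduction equation for the
lattice together state that
\begin{equation}
D(\Psi,\Phi)+C(\Psi,\Phi)=0
\label{eq:kin}
\end{equation}
for every $\Phi$ that vanishes at $x=0$ and $x=d$. Equivalently, $\Psi$
minimizes $D+C$ under the conditions (\ref{eq:bc}).\cite{foot1} In deriving
the inequalities we use only that $C\ge0$ and that $C(\Psi,\Phi)=0$
whenever $\Phi$ takes values in $M$. If no energy is exchanged with the
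lattice, $\theta$ may be omitted throughout, and $K$ is then the electronic
thermal conductance. We call this the purely electronic problem.

Taking $\Phi$ in Eq.~(\ref{eq:kin}) with values in $M$, we see that the
current $j=-\langle\partial_x\Psi,e_1\rangle_x$ and the heat flux
$q=-\langle\partial_x\Psi,e_2\rangle_x$ do not depend on $x$. Write
$(j,q)=LX$ with $X=(V,\alpha)$. If $\tilde\Psi$ is the solution for another
pair $\tilde X$, the choice $\Phi=\tilde\Psi-(1-x/d)\tilde\varphi$ gives
$(D+C)(\Psi,\tilde\Psi)=\tilde X\cdot LX$. Hence $L$ is symmetric, and
\begin{equation}
\min\,(D+C)=X\cdot LX=\frac{(V+ST\alpha)^2}{R}+KT\alpha^2 .
\label{eq:L}
\end{equation}
The last equality defines $R$, $S$, and $K$ per unit area.

Let $\Psi_0$ minimize $D$ among all functions satisfying
Eq.~(\ref{eq:bc}), and let $\Psi_\infty$ minimize it among those with
values in $M$. The first is the solution without energy relaxation, and the
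second is the temperature approximation. Their matrices are obtained by
adding resistances in series:
\begin{equation}
\begin{gathered}
L_0=\int\!\frac{d\varepsilon}{\int dx/\sigma}
\begin{pmatrix}1&\varepsilon\\ \varepsilon&\varepsilon^2\end{pmatrix}
+\frac{T}{\int dx/\kappa}\begin{pmatrix}0&0\\0&1\end{pmatrix},\\
L_\infty^{-1}=\int dx\,\Lambda^{-1}(x),\qquad
\Lambda_{ik}=\langle e_i,e_k\rangle_x .
\end{gathered}
\end{equation}
Since $C\ge0$ and $C[\Psi_\infty]=0$, the minimum principle gives at once,
in the sense of quadratic forms,
\begin{equation}
L_0\le L\le L_\infty .
\label{eq:order}
\end{equation}

The distribution itself obeys an exact relation. The function
$\Psi-\Psi_\infty$ vanishes at both ends, so that
$D(\Psi_0,\Psi-\Psi_\infty)=0$. Using Eq.~(\ref{eq:kin}), we find
\[
D(\Psi-\Psi_0,\Psi-\Psi_\infty)=-C(\Psi,\Psi-\Psi_\infty)=-C[\Psi].
\]
Completing the square, we obtain
\begin{equation}
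D\!\left[\Psi-\tfrac12(\Psi_0+\Psi_\infty)\right]+C[\Psi]
=\tfrac14D[\Psi_\infty-\Psi_0]=\tfrac14X\cdot(L_\infty-L_0)X .
\label{eq:hyper}
\end{equation}
If $\Psi_0=\Psi_\infty$, this forces $\Psi=\Psi_0$. Conversely, if $\Psi$
takes values in $M$, the collision term drops out of Eq.~(\ref{eq:kin}),
and $\Psi=\Psi_0=\Psi_\infty$. Therefore \emph{at given $V$ and $\alpha$
the sample is in local equilibrium either for all finite relaxation rates
or for none.}

We now specialize to a sample made of two materials, $f$ (film) and $s$
(skin), with total thicknesses $d_f$ and $d_s$. The number and order of the
layers are arbitrary. Introduce the scalar products
\begin{equation}
(u,v)_f=\langle u,v\rangle_f/d_f,\qquad
(u,v)_s=\langle u,v\rangle_s/d_s,\qquad (u,v)=(u,v)_f+(u,v)_s .
\end{equation}
Norms, orthogonality, and the projector $P_N$ on a subspace $N$ refer to
the last of these, and $H$ is the space of pairs with finite norm. We
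characterize the distribution by its total drop across the $f$ layers,
\begin{equation}
u[\Psi]=-\int_f dx\,\partial_x\Psi .
\end{equation}
For a mirror-symmetric film between two skin layers, the states at its two
surfaces are $(\varphi\pm u)/2$.

For $b\in H$, let $\Phi_b$ vanish at both ends and have slope $-b/d_f$ in
material $f$ and $b/d_s$ in material $s$. If $\Phi$ also vanishes at both
ends, integration over the layers gives the first of the relations
\begin{equation}
D(\Phi,\Phi_b)=(u[\Phi],b),\qquad D[\Phi_b]=\|b\|^2,\qquad
D[\Phi]\ge\|u[\Phi]\|^2 .
\label{eq:tent}
\end{equation}
The second is a special case of it, and the third follows from the Schwarz
inequality with $b=u[\Phi]$.

Without relaxation every partial current is constant. Thus $\Psi_0$ has
slopes $-u_0/d_f$ and $-(\varphi-u_0)/d_s$ in the two materials, where
\begin{equation}
u_0=\bigl(p(\varepsilon)(V+\alpha\varepsilon),\;p_L\alpha\bigr),\qquad
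p(\varepsilon)=\frac{\sigma_s/d_s}{\sigma_f/d_f+\sigma_s/d_s},
\end{equation}
and $p_L$ is the same ratio formed from $\kappa_f$ and $\kappa_s$. This is
the case treated in Ref.~\onlinecite{GLT93}.

We shall also need the minimum of $D$ among functions with values in a
finite-dimensional subspace $N$, where $M\subset N\subset H$. For any such
function Eq.~(\ref{eq:tent}) gives
\[
D[\Psi]=D[\Psi_0]+D[\Psi-\Psi_0]\ge D[\Psi_0]+\|(1-P_N)u_0\|^2 .
\]
Equality holds for $\Psi_0+\Phi_b$ with $b=P_Nu_0-u_0$, and this function
does take values in $N$. The constrained problem therefore has the drop and
the matrix
\begin{equation}
u_N=P_Nu_0,\qquad X\cdot L_NX=X\cdot L_0X+\|(1-P_N)u_0\|^2 .
\label{eq:N}
\end{equation}
For $N=M$ we obtain
\begin{equation}
u_\infty=P_Mu_0,\qquad X\cdot(L_\infty-L_0)X=\|w_0\|^2,\qquad
w_0=(1-P_M)u_0 .
\label{eq:w0}
\end{equation}

Now let the collisions be arbitrary, and put $w=u[\Psi]-u_\infty$. For
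$b\in M$ both $D(\Psi,\Phi_b)$ and $D(\Psi_\infty,\Phi_b)$ vanish, so
$(w,b)=0$. The Maxwellian part of the drop thus does not depend on the
collisions, and $w$ is its non-Maxwellian part. Applying the inequality in
Eq.~(\ref{eq:tent}) to the first term of Eq.~(\ref{eq:hyper}), we arrive at
\begin{equation}
w\perp M,\qquad \|w-\tfrac12w_0\|\le\tfrac12\|w_0\| .
\label{eq:ball}
\end{equation}
\emph{For any energy relaxation, the non-Maxwellian part lies in the ball
whose diameter joins $0$ and $w_0$.} In particular, $\|w\|\le\|w_0\|$.

The ball shrinks to a point only if $u_0\in M$. In the purely electronic
problem this means that $p(\varepsilon)(V+\alpha\varepsilon)$ is linear in
$\varepsilon$, and there are three cases. If $\sigma_s/\sigma_f$ is
constant, the distribution is Maxwellian for all $V$ and $\alpha$. If
$\sigma_s/\sigma_f$ is a nonconstant ratio of two linear functions, it is
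Maxwellian for exactly one value of $V/\alpha$, that for which
$V+\alpha\varepsilon$ cancels the denominator of $p$. In all other cases it
is non-Maxwellian for every $X\ne0$. The mechanism of
Ref.~\onlinecite{GLT93} therefore operates at every thickness and every
finite collision rate, apart from one exceptional operating point in the
second case. That case occurs, for example, when the densities of states
are equal and $\tau_s/\tau_f\propto(\varepsilon-\varepsilon_c)^{\pm1}$.

We turn to the measurable quantities. Equation (\ref{eq:L}) gives
\begin{equation}
\det(L-L_0)=\frac{T}{RR_0}\left[(R_0-R)(K-K_0)-T(S-S_0)^2\right],
\label{eq:det}
\end{equation}
and a similar expression for $\det(L_\infty-L)$. Moreover, $1/R=L_{11}$,
and $KT\alpha^2$ is the minimum of $X\cdot LX$ over $V$. The condition
(\ref{eq:order}) is therefore equivalent to
\begin{equation}
\begin{gathered}
R_\infty\le R\le R_0,\qquad K_0\le K\le K_\infty,\\
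T(S-S_0)^2\le(R_0-R)(K-K_0),\\
T(S-S_\infty)^2\le(R-R_\infty)(K_\infty-K).
\end{gathered}
\label{eq:region}
\end{equation}
Adding the square roots of the last two inequalities and using the Schwarz
inequality, we obtain Eq.~(\ref{eq:S}).

Suppose that $h>0$ and that both these inequalities are equalities. We can
then choose angles $\vartheta$ and $\vartheta'$ such that
$R_0-R=(R_0-R_\infty)\cos^2\vartheta$,
$K-K_0=(K_\infty-K_0)\cos^2\vartheta'$,
$S-S_0=h\cos\vartheta\cos\vartheta'$, and
$S_\infty-S=h\sin\vartheta\sin\vartheta'$. The sum of the last two
relations fixes $\cos(\vartheta-\vartheta')$. The solutions thus form the
closed curve
\begin{equation}
\begin{gathered}
R=R_0-(R_0-R_\infty)\cos^2\vartheta,\qquad
K=K_0+(K_\infty-K_0)\cos^2(\vartheta-\chi),\\
S=\tfrac12(S_0+S_\infty)+\tfrac12h\cos(2\vartheta-\chi),\qquad
\cos\chi=(S_\infty-S_0)/h ,
\end{gathered}
\label{eq:curve}
\end{equation}
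along which $S$ sweeps the whole interval (\ref{eq:S}). By
Eq.~(\ref{eq:det}), $h>|S_\infty-S_0|$ if and only if
$\det(L_\infty-L_0)>0$. The interval therefore extends beyond both limiting
values unless some $X\ne0$ produces local equilibrium.

The figure of merit $ZT=S^2T/RK$ can be treated in the same way. The
matrices (\ref{eq:order}) are $L=L_0+\Delta^{1/2}E\Delta^{1/2}$, where
$\Delta=L_\infty-L_0$ and $0\le E\le1$. The condition $ZT\le A$ reads
$L_{12}^2\le L_{11}L_{22}A/(1+A)$ and defines a convex set of matrices.
Hence $ZT$ is largest at an extreme point, where $E$ is a projector. This
means that $L=L_0$, or $L=L_\infty$, or both $L-L_0$ and $L_\infty-L$ are
singular. The maximum of $ZT$ is thus reached in one of the two limits or
on the curve (\ref{eq:curve}).

The same representation shows that $L_{12}$ departs from its value at
$E=1/2$ by at most $\frac12(\Delta_{11}\Delta_{22})^{1/2}$, with equality
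when $2E-1$ is a suitable reflection. If the circuit is closed by a load
$R_L$, the current is $j=ST\alpha/(R+R_L)$. Since Eq.~(\ref{eq:region})
contains only differences of resistances, we may replace $R$ by $R+R_L$ in
this estimate. The range of the thermoelectric current is then
\begin{multline}
(2j-j_0-j_\infty)^2\le
\left(\frac1{R_\infty+R_L}-\frac1{R_0+R_L}\right)\\
\times\left[(K_\infty-K_0)T\alpha^2+(j_\infty S_\infty-j_0S_0)T\alpha\right].
\label{eq:j}
\end{multline}

We shall now prove that none of these restrictions can be strengthened.
\emph{Let the sample consist of two materials, and let either a vector $w$
satisfying Eq.~(\ref{eq:ball}) or a symmetric matrix $L$ satisfying
Eq.~(\ref{eq:order}) be given. Then there are finite rates $W$ and $U$,
independent of $x$, for which the solution of Eq.~(\ref{eq:kin}) reproduces
the given $w$ or $L$ with any prescribed accuracy.} The idea is to give the
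collisions additional invariants. Such invariants are familiar as a defect
of discrete velocity models,\cite{BC99} and a related universality of
simple interactions is known in elasticity.\cite{CS03}

First, strong collisions act as a constraint.\cite{S78} Let $C'$ and $C''$
be of the form (\ref{eq:C}), and let $\Psi_\lambda$ minimize
$Q_\lambda=D+C'+\lambda C''$. The minima increase with $\lambda$. They do
not exceed the minimum $Q_*$ of $D+C'$ among functions with $C''=0$, and so
they converge. For $\lambda'>\lambda$ we have
\[
D[\Psi_{\lambda'}-\Psi_\lambda]\le
Q_\lambda[\Psi_{\lambda'}]-Q_\lambda[\Psi_\lambda]\le
Q_{\lambda'}[\Psi_{\lambda'}]-Q_\lambda[\Psi_\lambda],
\]
so $\Psi_\lambda$ converges in the norm $D$ as $\lambda\to\infty$. Since
$C''[\Psi_\lambda]\le Q_*/\lambda$, lower semicontinuity\cite{foot1} shows
that the limit has $C''=0$ and $D+C'\le\lim\min Q_\lambda\le Q_*$. It is
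therefore the constrained minimizer, and the minima tend to $Q_*$. By
Eqs.~(\ref{eq:L}) and (\ref{eq:tent}), $L$ and $u$ converge to their
constrained values. The argument is unchanged if all the functions are
restricted to a fixed subspace containing $M$.

Second, the constraint can be chosen almost at will. Let $N$ be spanned by
$M$ and by vectors $v_1,\dots,v_n$ that are linearly independent modulo
$M$. Subtracting multiples of $e_2$, we may assume that
$v_i=(v_i(\varepsilon),0)$. Approximate $v_i$ in $H$ by
$\delta\,\nu_i(\varepsilon)$, where $\delta$ is a small number and
$\nu=(\nu_1,\dots,\nu_n)$ is a step function with integer components. It
has finitely many steps and vanishes above some energy $\varepsilon_*$. Let
$r\ge1$ be an integer with $|\nu_i|\le r$.

Next take a short energy interval $J$ below $\varepsilon_*$ and divide it
into $(2r+1)^n$ equal cells. Redefine $\nu$ on $J$ so that each integer
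vector of the cube $|\nu_i|\le r$ is taken in one cell, namely the cell
with the number
\begin{equation}
\sum_{i=1}^n(\nu_i+r)(2r+1)^{i-1}.
\label{eq:cell}
\end{equation}
The resulting change of norm tends to zero with the length of $J$. Hence
the space $\tilde N$ spanned by $M$ and the vectors $(\nu_i,0)$ has a
projector as close to $P_N$ as we wish.

Start from any strictly positive integrable rates $W^\circ$ and $U^\circ$,
and keep only the transitions that obey the selection rules
\begin{equation}
\nu(\varepsilon_1)+\nu(\varepsilon_2)=\nu(\varepsilon_3)+\nu(\varepsilon_4)
\quad\text{for }W,\qquad
\nu(\varepsilon_1)=\nu(\varepsilon_2)\quad\text{for }U .
\label{eq:rule}
\end{equation}
These rules involve only energies and are symmetric, so they preserve
detailed balance and all the conservation laws. The resulting form $C''$
clearly vanishes on functions with values in $\tilde N$.

To prove the converse, let $C''[\Psi]=0$. The equalities that follow hold
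almost everywhere. Above $\varepsilon_*$ all collisions are allowed, so
$\psi(\varepsilon+\omega)-\psi(\varepsilon)$ does not depend on
$\varepsilon$ there. Thus $\psi$ is linear in that region, with some slope
$\beta$. An electron can pass between any two energies with the same $\nu$
by colliding with a partner that stays above $\varepsilon_*$. This gives
$\psi=\beta\varepsilon+B(\nu(\varepsilon))$ at all energies, for some
function $B$ on the cube.

The cell number (\ref{eq:cell}) is a linear function of $\nu$. Whenever
$\nu^{(1)}+\nu^{(2)}=\nu^{(3)}+\nu^{(4)}$, the centers of the four cells
therefore conserve energy, and the collisions between these cells have
positive measure. It follows that
$B(\nu^{(1)})+B(\nu^{(2)})=B(\nu^{(3)})+B(\nu^{(4)})$. The increment of $B$
along each axis is then the same throughout the cube, so $B$ is a linear
function. Finally, the term with $U$ gives $\theta=\beta$, and hence
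$\Psi(x)\in\tilde N$. The same argument shows that the form $C^\circ$ with
the unrestricted rates $W^\circ$ and $U^\circ$ vanishes only on functions
with values in $M$. In the purely electronic problem $U$ is not needed.

Third, we choose $N$. Let $L$ satisfy Eq.~(\ref{eq:order}). The vector
$w_0$ depends linearly on $X$ and ranges over a space $H_0\perp M$ of
dimension $n\le2$. By Eq.~(\ref{eq:w0}), the form $X\cdot(L_\infty-L)X$
lies between $0$ and $\|w_0\|^2$. It is thus a quadratic form of $w_0$, and
in a suitable orthonormal basis $\xi_i$ of $H_0$ it equals
$\sum_ic_i(\xi_i,w_0)^2$ with $0\le c_i\le1$. Since $H$ is
infinite-dimensional, there are orthonormal vectors $\eta_i$ orthogonal to
both $M$ and $H_0$. As in Naimark's dilation, put
\[
v_i=c_i^{1/2}\xi_i+(1-c_i)^{1/2}\eta_i .
\]
These vectors are orthonormal and orthogonal to $M$. For the space $N$ that
they span together with $M$, Eqs.~(\ref{eq:N}) and (\ref{eq:w0}) give
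\[
X\cdot L_NX=X\cdot L_\infty X-\sum_i(v_i,w_0)^2=X\cdot LX .
\]
Choosing $\tilde N$ close to $N$ and then $\lambda$ large, we find that the
collisions $\lambda C''$ reproduce $L$ with any accuracy.

Now let $w\ne0$ satisfy Eq.~(\ref{eq:ball}), and put $v=w/\|w\|$. The
inequality in Eq.~(\ref{eq:ball}) means that $\|w\|^2\le(w,w_0)$, so
$w=t(v,w_0)v$ with $0<t\le1$. Construct $\tilde N$ spanned by $M$ and a
unit vector $\tilde v\perp M$ close to $v$, and minimize $D+\zeta C^\circ$
among functions with values in $\tilde N$. The non-Maxwellian part is again
orthogonal to $M$, so it equals $\rho(\zeta)\tilde v$. The coefficient
$\rho$ is continuous in $\zeta\ge0$, because the problem involves only
three functions of $x$ and has bounded coefficients. By Eq.~(\ref{eq:N}),
$\rho(0)=(\tilde v,w_0)$, and by the first step $\rho\to0$ as
$\zeta\to\infty$. Choose $\zeta$ so that $\rho=t(\tilde v,w_0)$. For large
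$\lambda$ the collisions $\zeta C^\circ+\lambda C''$ then give a
non-Maxwellian part close to $w$. The remaining point $w=0$ is approached
by $\lambda C^\circ$. This completes the proof.

The rates (\ref{eq:rule}) are artificial, but the emf leaves the range
between its limits even in a simple relaxation-time model. Take the purely
electronic problem for a film of thickness $d_f=2a$ between two identical
skin layers. Let collisions occur only in the film, with the dissipation
density $\ell^{-2}\min_{b\in M}\langle\psi-b,\psi-b\rangle_f$, where $\ell$
is the energy relaxation length. Decompose $\psi$ into a part in $M$ and a
part orthogonal to $M$ in the product $\langle\cdot,\cdot\rangle_f$. The
first is linear in $x$, and the second is proportional to
$\sinh(x'/\ell)$, where $x'$ is measured from the middle of the film. With
the same decomposition $u=u_M+u_\perp$ of the drop, the film dissipates
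\[
\|u_M\|_f^2+\frac{\|u_\perp\|_f^2}{k}
=\min_{b\in M}\left[\frac{\|u-b\|_f^2}{k}+\frac{\|b\|_f^2}{1-k}\right],
\qquad k=\frac\ell a\tanh\frac a\ell .
\]
It is thus equivalent to a film of thickness $kd_f$ without relaxation, in
series with a film of thickness $(1-k)d_f$ in the temperature
approximation:
\begin{equation}
L^{-1}=L_0^{-1}\big|_{d_f\to kd_f}+(1-k)\,d_f\Lambda_f^{-1}.
\label{eq:rta}
\end{equation}

For a nondegenerate gas scattered by acoustic phonons in the film and by
ionized impurities in the skin layers, take $\sigma_f/d_f=ye^{-y}$ and
$\sigma_s/d_s=y^3e^{-y}/36$, where $y=\varepsilon-\varepsilon_c$ and $T=1$.
We measure $S$ from $\varepsilon_c/T$. Equation (\ref{eq:rta}) becomes
\[
L^{-1}=k\begin{pmatrix}I_3&I_4\\I_4&I_5\end{pmatrix}^{-1}
+(1-k)\begin{pmatrix}3&-1\\-1&1/2\end{pmatrix},\qquad
I_n=\int_0^\infty\frac{y^ne^{-y}\,dy}{y^2+z^2},
\]
with $z=6k^{-1/2}$. The integrals follow from the recurrence
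$I_{n+2}=n!-z^2I_n$, since $I_0$ and $I_1$ reduce to tabulated sine and
cosine integrals.\cite{AS64}

At $k=1$ we have $(I_3,I_4,I_5)=(0.117226,\,0.410000,\,1.779847)$, which
gives $R_0=8.5305$, $S_0=3.4975$, and $K_0=0.3459$. The temperature
approximation gives $R_\infty=17/2$, $S_\infty=7/2$, and $K_\infty=1/2$. At
$k=0.36$, that is, at $a\approx2.76\,\ell$, we have
$(I_3,I_4,I_5)=(0.0511461,\,0.191035,\,0.885390)$ and $S=3.5052$, which
exceeds both limits. The full range (\ref{eq:S}) is $S=3.499\pm0.034$. It
is about 27 times wider than the distance between the limits, yet it fixes
$S$ to within 1\% with no knowledge of the inelastic processes.

To summarize, the non-Maxwellian part of the distribution in a sample of
two materials ranges over the ball (\ref{eq:ball}), and the kinetic
coefficients range over the region (\ref{eq:region}). This determines the
best possible bounds on the emf, the current, and the figure of merit at
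any thickness. The results assume linear response, an almost isotropic
distribution, and a local phonon temperature. Equation (\ref{eq:hyper}) and
the bounds (\ref{eq:S}), (\ref{eq:region}), and (\ref{eq:j}) also hold for
an arbitrarily inhomogeneous sample, although we have proved that the
bounds are attained only for two materials. For such a sample any narrower
prediction requires information about the collision rates themselves.

\begin{thebibliography}{99}
\bibitem{foot1}
We assume that $\sigma$ and $\kappa$ are positive, continuous in
$\varepsilon$, and piecewise continuous in $x$, and that $\Lambda$ and
$\Lambda^{-1}$ are bounded. The admissible functions are absolutely
continuous in $x$ for almost every $\varepsilon$ and have finite $D+C$. A
sequence that converges in the norm $D$ has a subsequence that converges
uniformly in $x$ for almost every $\varepsilon$. By Fatou's lemma, $C$ is
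therefore lower semicontinuous, and the minimizer exists and is unique.
\end{thebibliography}

\end{document}
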